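\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hN}{\widehat N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof of Catoni's Gram matrix bound\\ by complex perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catoni proved in 2016 that, under a kurtosis bound alone, a robust
$M$-estimator recovers $\E(\theta\cdot X)^2$ in all directions at once, with
relative error $O(\sqrt{\kappa(d+\log(1/\epsilon))/n})$. We give a short,
self-contained proof for the same estimator, with smaller constants. The
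technical core of the known argument is a comparison between the influence
function and its Gaussian smoothing. We remove this step. Since
$1+u+u^2/2=|1+\frac{1+i}{2}u|^2$, the empirical criterion is bounded by the
log-modulus of a complex polynomial, and averaging over a \emph{complex}
Gaussian perturbation can only increase such a function.
\end{abstract}

\section{The theorem, earlier proofs, and what is new}

Let $X_1,\dots,X_n$ be independent copies of a random vector $X\in\R^d$.
Write $z\cdot x=\sum_j z_jx_j$, without conjugation when $z$ is complex, and
write $|z|$ for the Euclidean norm. Put $G=\E XX^\top$ and
$N(\theta)=\E(\theta\cdot X)^2$. Assume that, for some $\kappa>1$,
\begin{equation}\label{kurt}
\E(\theta\cdot X)^4\le\kappa N(\theta)^2<\infty\qquad(\theta\in\R^d).
\end{equation}
Fix $\epsilon\in(0,1)$ and put $L=\log(1/\epsilon)$. Let $\psi$ be a
nondecreasing function with
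\begin{equation}\label{env}
-\log(1-u+u^2/2)\le\psi(u)\le\log(1+u+u^2/2)\qquad(u\in\R).
\end{equation}
Catoni uses the odd function equal to $-\log(1-u+u^2/2)$ on $[0,1]$ and to
$\log 2$ on $[1,\infty)$. It satisfies \eqref{env} because the two quadratics
are at least $1/2$ and have product $1+u^4/4$. For $\lambda>0$, his criterion
and estimator are
\[
r(\theta)=\frac1{n\lambda}\sum_{k=1}^n
\psi\bigl(\lambda[(\theta\cdot X_k)^2-1]\bigr),
\qquad
\hN(\theta)=\inf\{\rho>0:\ r(\theta/\sqrt\rho)\le0\}.
\]

The following is the main theorem of \cite{C16}. The bounds given there for
the empirical Gram matrix, covariance estimation and least squares are built
on it.

\begin{thmA}[{Catoni \cite[Proposition 1.1]{C16}}]
Let
\[
\lambda=\sqrt{\frac{2(L+0.73\,d)}{(\kappa-1)n}},\qquad
\mu=\sqrt{\frac{2(\kappa-1)(L+0.73\,d)}{n}}+6.81\sqrt{\frac{2\kappa d}{n}},
\]
and suppose that
\begin{equation}\label{size}
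\sqrt n>20\sqrt{\kappa d}+\Bigl(\frac52+\frac1{2(\kappa-1)}\Bigr)
\sqrt{2(\kappa-1)(L+0.73\,d)}.
\end{equation}
Then, with probability at least $1-2\epsilon$,
\[
\biggl|\frac{N(\theta)}{\hN(\theta)}-1\biggr|\le\frac{\mu}{1-2\mu}
\qquad\text{for all }\theta\in\R^d,
\]
where $0/0=1$ and $z/0=\infty$ for $z>0$. Each of the two one-sided bounds
holds with probability at least $1-\epsilon$.
\end{thmA}

\subsection*{Earlier proofs}

Catoni's proof \cite[Appendix A]{C16} uses a PAC-Bayesian inequality, which
controls averages over real Gaussian perturbations of $\theta$. The main work
is to bound $r(\theta)$ by such an average, since neither $\psi$ nor
$\log(1+u+u^2/2)$ is convex. He constructs an auxiliary piecewise function and
proves two approximate Jensen inequalities. He then symmetrizes the truncated
error term and absorbs it into a logarithm. This costs a constant
$c\approx44.3$. Giulini \cite{G18} obtains dimension-free bounds by the same
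method, with the same $c$.

The simplest later arguments I know concern operator-norm bounds for other
estimators. Zhivotovskiy \cite{Z24}, followed by Abdalla and Zhivotovskiy
\cite{AZ}, adapts the approximate Jensen argument to a clipping function.
Oliveira and Rico \cite{OR} use a PAC-Bayesian Bernstein inequality and
estimate the smoothing error separately. Their argument is simplified and
extended to tensors in \cite{ORT}. All of these proofs have a smoothing error
to control. Catoni and Giulini \cite{CG} avoid it by changing the estimator so
that it contains the Gaussian average. Other approaches to relative error
\cite{OsR,M21} lose a logarithmic factor. I know of no earlier proof of
Theorem~A itself, with its estimator and constants, other than Catoni's.

\subsection*{What is new}

We give a proof with no smoothing error to estimate. It yields the following
statement, for every nondecreasing $\psi$ satisfying \eqref{env}, bounded or
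not. Here $G^{-1/2}$ is the pseudo-inverse of $G^{1/2}$.

\begin{theorem}\label{main}
Let $D>0$ satisfy $\E|G^{-1/2}X|^4\le\kappa D^2$; the choice $D=d$ is always
allowed. Let $\lambda>0$, put
\[
m=(\kappa-1)\lambda+2\sqrt{2\kappa D/n},
\]
and suppose that
\begin{equation}\label{hyp}
(\kappa-1)n\lambda^2\ge2L+D,\qquad 2m+\kappa\lambda/2<1.
\end{equation}
Put $\delta=m/(1-2m)$. Then $\hN$ is finite and almost surely vanishes on
$\ker G$. Moreover, each of the two statements
\[
N\le(1+\delta)\hN\ \text{ on }\R^d,\qquad\qquad
N\ge(1-\delta)\hN\ \text{ on }\R^d
\]
holds with probability at least $1-\epsilon$.
\end{theorem}

\paragraph{Theorem \ref{main} contains Theorem A.}
Take $D=d$ and Catoni's $\lambda$. Then $(\kappa-1)n\lambda^2=2L+1.46\,d$ and
$\mu=(\kappa-1)\lambda+6.81\sqrt{2\kappa d/n}\ge m$. Dividing \eqref{size} by
$\sqrt n$ and using $20>2\cdot6.81\sqrt2$ gives
\[
1>20\sqrt{\kappa d/n}+2(\kappa-1)\lambda+\kappa\lambda/2
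\ge2\mu+\kappa\lambda/2 .
\]
So \eqref{hyp} holds and $\delta\le\mu/(1-2\mu)$, as required.

\medskip
With the smallest admissible $\lambda$, the constants $0.73$ and $6.81$ become
$1/2$ and $2$. Theorem~\ref{main} also contains Catoni's refined version
\cite[Proposition A.10]{C16}. That version takes
$\kappa D^2=\E|G^{-1/2}X|^4$ and has the constants $\frac{2+3c}{4(2+c)}$ and
$\sqrt{2+c}$, so we replace $c\approx44.3$ by $c=2$.

The Gaussian change of measure and the use of Markov's inequality below are
taken from Catoni's argument, and the envelope \eqref{env} comes from
\cite{C12}. The new step is to factor this envelope over $\C$ and to perturb
$\theta$ in $\C^d$. The only complex analysis needed is that every polynomial
$p$ in one variable satisfies
\begin{equation}\label{jensen}
\log|p(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|p(e^{i\varphi})|\,d\varphi .
\end{equation}
Indeed, if $p(0)\ne0$, Jensen's formula says that the right side exceeds the
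left by $\sum\log(1/|\zeta|)$, summed over the roots $\zeta$ in the unit disc.

\section{The proof}

For $\beta>0$, let $W\in\C^d$ have density $(\beta/\pi)^de^{-\beta|w|^2}$.
We write $\E_W$ for expectation over $W$ only, and $\E$ for expectation over
the data.

\begin{lemma}\label{lem}
Let $P$ be a complex polynomial in $z\in\C^d$, and let $Q$ be a real
polynomial in the real and imaginary parts of $z$. For every $\theta\in\R^d$,
\[
|P(\theta)|^2\le\exp\bigl(\beta|\theta|^2+\E_WQ(\theta+W)\bigr)\;
\E_W\bigl[|P(W)|^2e^{-Q(W)}\bigr].
\]
\end{lemma}

For $Q=0$ this is the classical pointwise bound in Bargmann's space
\cite{B61}.

\begin{proof}
Assume $P(\theta)\ne0$. Apply \eqref{jensen} to $p(\zeta)=P(\theta+\zeta W)$
and average over $W$. Since $e^{i\varphi}W$ has the same law as $W$,
\[
\log|P(\theta)|^2\le\E_W\log|P(\theta+W)|^2 .
\]
Fubini's theorem applies because the integrand is bounded above by a
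polynomial in $|W|$. Now shift the Gaussian by $\theta$, and use the convexity
of $\exp$ and $\E_WW=0$:
\begin{align*}
\E_W\bigl[|P(W)|^2e^{-Q(W)}\bigr]
&=\E_W\exp\bigl(\log|P(\theta+W)|^2-Q(\theta+W)-\beta|\theta|^2
-2\beta\,\theta\cdot\re W\bigr)\\
&\ge\exp\bigl(\log|P(\theta)|^2-\E_WQ(\theta+W)-\beta|\theta|^2\bigr).
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Normalization.}
We have $\lambda<2$ by \eqref{hyp}, and $\psi<0$ on $(-2,0)$ by \eqref{env}.
So $\hN$ is finite, and it vanishes at every $\theta$ orthogonal to all the
$X_k$. Almost surely the $X_k$ lie in the range of $G$, and then $\hN=0$ on
$\ker G$. Replacing $(X,\theta)$ by $(G^{-1/2}X,G^{1/2}\theta)$ in that range
preserves $\theta\cdot X$. We may therefore assume $G=I$, so that
$N(\theta)=|\theta|^2$ and $\E|X|^4\le\kappa D^2$. The choice $D=d$ is allowed
because
$\bigl\||X|^2\bigr\|_{L^2}\le\sum_j\|(e_j\cdot X)^2\|_{L^2}\le\sqrt\kappa\,d$.

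\medskip\noindent
\emph{Step 1: a polynomial majorant.}
Let $\omega=(1+i)/2$. For $u\in\C$,
\begin{equation}\label{factor}
|1+\omega u|^2=1+2\re(\omega u)+|u|^2/2,
\end{equation}
which equals $1+u+u^2/2$ when $u$ is real. Fix a sign $s\in\{-1,1\}$. For
$z\in\C^d$, define
\[
u(z,x)=s\lambda[(z\cdot x)^2-1],\qquad
P(z)=\prod_{k=1}^n\bigl(1+\omega u(z,X_k)\bigr),\qquad
q(z)=\E|1+\omega u(z,X)|^2-1 .
\]
By \eqref{env}, $\exp(sn\lambda\,r(\theta))\le|P(\theta)|^2$ for real $\theta$.
By independence, $\E|P(z)|^2=(1+q(z))^n\le e^{nq(z)}$. Tonelli's theorem and
Markov's inequality then show that the event
\[
\Omega_s=\Bigl\{\E_W\bigl[|P(W)|^2e^{-nq(W)}\bigr]\le1/\epsilon\Bigr\}
\]
has probability at least $1-\epsilon$. On $\Omega_s$, Lemma~\ref{lem} with
$Q=nq$ gives
\begin{equation}\label{uniform}
s\,r(\theta)\le\frac1\lambda\,\E_Wq(\theta+W)+\frac{\beta|\theta|^2+L}{n\lambda}
\qquad\text{for all }\theta\in\R^d .
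\end{equation}

\medskip\noindent
\emph{Step 2: the Gaussian average.}
Condition on $X$, and put $a=\theta\cdot X$ and $b=W\cdot X$. Then $b$ is a
rotation-invariant complex Gaussian variable. Hence $1,b,b^2$ are orthogonal,
$\E_W|b|^2=|X|^2/\beta$ and $\E_W|b|^4=2|X|^4/\beta^2$. Since
$u(\theta+W,X)=s\lambda[(a^2-1)+2ab+b^2]$, identity \eqref{factor} gives
\begin{equation}\label{moments}
\E_Wq(\theta+W)=s\lambda\,\E(a^2-1)+\frac{\lambda^2}2\,
\E\Bigl[(a^2-1)^2+\frac{4a^2|X|^2}{\beta}+\frac{2|X|^4}{\beta^2}\Bigr].
\end{equation}
Put $t=|\theta|^2$. We have $\E a^2=t$ and $\E a^4\le\kappa t^2$, and
$\E a^2|X|^2\le\kappa tD$ by Cauchy--Schwarz. So \eqref{uniform} yields
\[
s\bigl(r(\theta)-t+1\bigr)\le\frac\lambda2(\kappa t^2-2t+1)
+t\Bigl(\frac{2\lambda\kappa D}{\beta}+\frac\beta{n\lambda}\Bigr)
+\Bigl(\frac{\lambda\kappa D^2}{\beta^2}+\frac L{n\lambda}\Bigr).
\]
Choose $\beta=\lambda\sqrt{2\kappa Dn}$. The second term becomes
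$2t\sqrt{2\kappa D/n}$. The third becomes $(D+2L)/(2n\lambda)$, which is at
most $(\kappa-1)\lambda/2$ by \eqref{hyp}. Since
$\kappa t^2-2t+\kappa=\kappa(t-1)^2+2(\kappa-1)t$, we obtain on $\Omega_s$
\begin{equation}\label{key}
s\bigl(r(\theta)-t+1\bigr)\le\frac{\kappa\lambda}2(t-1)^2+mt
\qquad\text{for all }\theta\in\R^d .
\end{equation}

\medskip\noindent
\emph{Step 3: the sign of $r$ on two spheres.}
For $t=1\pm\delta$, by \eqref{hyp}, the right side of \eqref{key} is strictly
less than
\[
(1-2m)\delta^2+m(1+\delta)=m+2m\delta=\delta .
\]
Hence, on $\Omega_s$, we have $s\,r(\theta)<0$ whenever $|\theta|^2=1-s\delta$.

Let $\theta\ne0$. The function $\rho\mapsto r(\theta/\sqrt\rho)$ is
nonincreasing. On $\Omega_{-1}$ it is positive at $\rho=N(\theta)/(1+\delta)$,
so $N(\theta)\le(1+\delta)\hN(\theta)$. On $\Omega_1$, if $\delta<1$, it is
negative at $\rho=N(\theta)/(1-\delta)$, so
$N(\theta)\ge(1-\delta)\hN(\theta)$. If $\delta\ge1$, this last inequality is
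trivial.
\end{proof}

\section{Two complements}

The proof of Theorem~A is now complete. We add the matrix form of the result,
and show that the same argument works in the dimension-free setting of the
later literature.

\begin{corollary}
In Theorem~\ref{main}, suppose also that $m<1/3$. Let $\widehat G$ be the
matrix of least Frobenius norm in the closed convex set of symmetric matrices
$H$ satisfying
\[
|\theta^\top H\theta-\hN(\theta)|\le\delta\hN(\theta)
\qquad\text{for all }\theta\in\mathbb Q^d,
\]
with $\widehat G=0$ if this set is empty. With probability at least
$1-2\epsilon$,
\[
|\theta^\top(\widehat G-G)\theta|\le\frac{2m}{1-3m}\,\theta^\top G\theta
\qquad\text{for all }\theta\in\R^d .
\]
\end{corollary}

\begin{proof}
When both bounds of Theorem~\ref{main} hold, $G$ belongs to the set. For
rational $\theta$, the left side is then at most
$2\delta\hN(\theta)\le\frac{2\delta}{1-\delta}N(\theta)
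=\frac{2m}{1-3m}N(\theta)$. Continuity extends the bound to all $\theta$.
\end{proof}

This improves on the bound $2\mu/(1-4\mu)$ of \cite[Proposition 1.2]{C16},
where the same constraints are imposed on a finite net.

\begin{proposition}
Assume \eqref{kurt}, \eqref{env} and $G\ne0$, and let
$\mathbf r=\Tr G/\|G\|$, where $\|G\|$ is the operator norm. For each
$\lambda>0$, with probability at least $1-2\epsilon$,
\[
\sup_{|\theta|=1}\biggl|\frac1{n\lambda}\sum_{k=1}^n
\psi\bigl(\lambda(\theta\cdot X_k)^2\bigr)-N(\theta)\biggr|
\le\frac74\,\kappa\lambda\|G\|^2+\frac{2\mathbf r+L}{n\lambda}.
\]
For the clipping function $\psi(u)=\max(-1,\min(u,1))$, the same holds with
$7/2$ in place of $7/4$.
\end{proposition}

\begin{proof}
Do not normalize $G$. Repeat Steps 1 and 2 with $u(z,x)=s\lambda(z\cdot x)^2$
and $\beta=2\mathbf r$. Then \eqref{uniform} holds with the average in the
statement in place of $r(\theta)$, and \eqref{moments} holds with $a^2$ in
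place of $a^2-1$. The triangle inequality in $L^2$ gives
$\E|X|^4\le\kappa(\Tr G)^2$. So for $|\theta|=1$,
\[
\E\Bigl[a^4+\frac{4a^2|X|^2}\beta+\frac{2|X|^4}{\beta^2}\Bigr]
\le\kappa\|G\|^2\Bigl(1+2+\frac12\Bigr).
\]
Taking both signs $s$ proves the first claim.

The clipping function is odd and satisfies $\psi(u)\le\log(1+u+u^2)$. This is
the inequality $e^u\le1+u+u^2$ for $|u|\le1$, and it is clear for $|u|>1$. Use
$\omega=e^{i\pi/3}$, for which $|1+\omega u|^2=1+2\re(\omega u)+|u|^2$ and
$2\re\omega=1$. The only change is that the second-order term doubles.
\end{proof}

Optimizing $\lambda$ in the first bound gives
$\|G\|\sqrt{7\kappa(2\mathbf r+L)/n}$. This rate is known
\cite{CG,Z24,AZ,OR}; what we add is the short proof, with explicit constants.

\end{document}
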